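# Extracting All the Entropy in AC⁰ and with Small Locality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known explicit extractors in AC⁰ lose a constant fraction of the entropy, and iterating them cannot bring the loss below $n/\operatorname{polylog} n$. We construct strong AC⁰ extractors with the optimal entropy loss $2\log(1/\varepsilon)+O(1)$ and seed length $O(\log n\cdot\log(n/\varepsilon))$, for all $k\ge n/\operatorname{polylog} n$ and $\varepsilon\ge 2^{-\operatorname{polylog} n}$. For moderate error we also obtain loss $k/\operatorname{polylog} n$ with seed length $O(\log n)$. For every entropy $k$, we construct linear extractors with optimal loss, polylogarithmic seed length, and locality within a polylogarithmic factor of optimal.

## 1. Introduction

Logarithms are to base 2. A *$k$-source* is a distribution of min-entropy at least $k$. A map $E:\{0,1\}^n\times\{0,1\}^d\to\{0,1\}^m$ is a *$(k,\varepsilon)$-extractor* if $(Y,E(X,Y))$ is $\varepsilon$-close to uniform for every $k$-source $X$ and independent uniform seed $Y$. Thus all our extractors are strong.

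The *entropy loss* is $\Delta=k-m$. For nontrivial parameters, $\Delta\ge 2\log(1/\varepsilon)-O(1)$ [RT]. A seeded map has *locality* $\ell$ if, for each fixed seed, each output bit depends on at most $\ell$ source bits.

### Previous results

**AC⁰.** Extraction in AC⁰ requires $k\ge n/\operatorname{polylog} n$ [V, GVW] and $\varepsilon\ge2^{-\operatorname{polylog} n}$ [CL]. In this range, Cheng and Li [CL] extract $(1-\gamma)k$ bits, for any constant $\gamma>0$, with seed length
$$O\Big(\frac nk\Big(\log n+\frac{\log(n/\varepsilon)\log(1/\varepsilon)}{\log n}\Big)\Big).$$
The best result to date, by Cheng and Wu [CW], has the same output length and seed length $O(\log(n/\varepsilon))$.

Repeated extraction [WZ] lowers the loss to $n/\operatorname{polylog} n$, at the cost of a factor $\log\log n$ in the seed. It cannot go further, because the remaining entropy is then too small for any AC⁰ extractor.

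**Polynomial time.** Guruswami, Umans and Vadhan [GUV] achieve optimal loss with seed length $\log n+O(\log k\log(k/\varepsilon))$. Loss $k/\operatorname{polylog} n$ with seed length $O(\log n)$ is known for $\varepsilon\ge 2^{-\log^{\beta}n}$, where $\beta<1$ is constant [DKSS, TU].

**Small locality.** Bogdanov and Guo [BG] achieve optimal loss with random sparse matrices, and ask for an explicit family with a short seed. For general $k$, Cheng and Li obtain seed length $O(k)$ and loss $\gamma k$, and also ask for a shorter seed. Trevisan-type extractors with local codes, such as [DT], have short seeds but large loss. Repeating them until the loss is $\Delta$ costs locality $\Omega(n/\Delta)$.

### New results

In both theorems $n$ is sufficiently large, $0<\varepsilon\le 1/2$, and $k,\Delta$ are integers with
$$2\log(1/\varepsilon)+1\le\Delta<k\le n.$$

**Theorem 1.** *Fix $a,c\ge1$, and suppose $k\ge n/\log^c n$ and $\varepsilon\ge2^{-\log^a n}$. There is a $(k,\varepsilon)$-extractor with $k-\Delta$ output bits and seed length*
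$$O_{a,c}\Big(\log\frac n\varepsilon\cdot\Big(1+\frac{\log(k/\Delta)}{\log g}\Big)\Big),\qquad\text{where } g=2+\frac{\log n}{\log((\log n)/\varepsilon)}.$$
*It has AC⁰ circuits of depth $O(a+c)$, constructible in time $\operatorname{poly}(n)$.*

Three special cases follow, with constants $b,\gamma>0$ and $\beta<1$.

| Entropy loss | Seed length | Error | Previously known |
|---|---|---|---|
| $\lceil2\log(1/\varepsilon)\rceil+1$ | $O(\log n\log(n/\varepsilon))$ | $\ge2^{-\operatorname{polylog} n}$ | in polynomial time [GUV] |
| $k/\log^b n$ | $O(\log n)$ | $\ge2^{-\log^\beta n}$ | in polynomial time [DKSS, TU] |
| $\gamma k$ | $O(\log(n/\varepsilon))$ | $\ge2^{-\operatorname{polylog} n}$ | in AC⁰ [CW] |

**Theorem 2.** *For every $k$ and $\varepsilon$ there is a polynomial-time $(k,\varepsilon)$-extractor with $k-\Delta$ output bits that is $\mathbb F_2$-linear for each fixed seed. Its seed length is $O(\log(n/\varepsilon)\log^2 n\log(2k/\Delta))$ and its locality is $(n/k)\log^{O(1)}(n/\varepsilon)$.*

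Locality $\Omega(n/k)$ is necessary for $\varepsilon\le1/4$, as one sees from a source with $k$ randomly placed free bits. So Theorem 2 answers the questions of [BG] and [CL] up to polylogarithmic factors.

We do not obtain optimal seed length and optimal loss simultaneously. That problem is open even in polynomial time; see [DR].

### Ideas and credit

The first new ingredient is a *refresh* step (Lemma 5). When little entropy remains, we condense the source losslessly to restore its entropy rate. Repeating this would increase depth and locality. We therefore move the remaining entropy onto a block of bits that was extracted at the very beginning, and use that block as the next source. Every round then reads bits that are one extraction away from the input. The masking used here resembles randomized encodings [AIK], and the entropy accounting resembles that of [RVW].

The second new ingredient is a lossless condenser in AC⁰ with seed length $O(\log(n/\varepsilon))$ (Lemma 9). It generates a longer seed from the input itself. If that seed fails on a block of the input, then the block approximately determines the whole input. This builds on reconstruction arguments [NW, T], their use for condensing [TUZ], and win–win condensing [RSW].

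Sections 4 and 6 adapt known techniques, credited there, to the parameters we need.

## 2. Preliminaries

Put $L=\lceil4\log(n/\varepsilon)\rceil$ and let $R\ge L$ be an integer, chosen in Section 7. All building blocks have input length $N\le n$. An error is *negligible* if it is $O(\varepsilon/n)$. In particular, $O(n^3)2^{-L}$ is negligible.

A seeded map is:

- **sparse** if it is linear for each fixed seed and has locality $R^{O(1)}$;
- **simple** if, as a function of input and seed, it has constant-depth circuits constructible in time $\operatorname{poly}(n)$. The allowed gates are NOT, unbounded fan-in AND and OR, and Boolean formulas of size $R^{O(1)}$.

The depths and exponents here are absolute constants. Both notions are closed under constantly many compositions. Polynomial-size table lookups, selection of a bit by its address, and parities of $R^{O(1)}$ bits are simple.

A simple map has ordinary circuits of polynomial size and depth $O(\log R/\log\log n)$. To see this, balance each formula to depth $O(\log R)$ and cut it into layers of depth $\lfloor\log\log n\rfloor$. Each piece has at most $\log n$ inputs and can be replaced by a DNF.

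### Cited tools

**Samplers [H].** From $\ell+O(h)$ random bits one can generate $O(h)$ points of $\{0,1\}^\ell$ that estimate the density of any fixed set within $1/10$, except with probability $2^{-h}$. The generator has uniform NC¹ circuits of size $\operatorname{poly}(\ell,h)$.

By Chebyshev's inequality, $\lceil2/p\rceil$ pairwise independent points hit a set of density at least $p$ with probability at least $1/2$. Choosing their seeds with the sampler gives a **hitter**. It generates $O(h/p)$ points from $O(\ell+\log(1/p)+h)$ bits, and misses the set with probability at most $2^{-h}$. It is simple when $\ell,h,1/p\le R^{O(1)}$.

**Weak designs [RRV].** For all $\ell,m$ and $\rho\ge2$, one can construct in polynomial time $\ell$-element sets $S_1,\dots,S_m\subseteq[d]$, with $d=O(\ell+\ell^2/\log\rho)$, such that $\sum_{j<i}2^{|S_i\cap S_j|}\le\rho m$ for every $i$. For $y\in\{0,1\}^d$ define
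$$I_i(y)=\{y'|_{S_j}: j<i,\ y'\text{ agrees with }y\text{ outside }S_i\}.$$
This set has size at most $\rho m$ and does not depend on $y|_{S_i}$.

**Mergers [DW; DKSS, Section 5].** Let $Z_1,\dots,Z_T$ be arbitrarily correlated vectors over $\mathbb F_q$, one of which is uniform. Interpolate a curve of degree less than $T$ through them, and evaluate it at an independent uniform $u\in\mathbb F_q$. If $q\ge(2T/\eta)^{1/\gamma}$, the result is $\eta$-close to having min-entropy rate $1-\gamma$. The same follows for convex combinations of such tuples.

We take $\log q$ of the form $2\cdot3^j$. Iterated multiplication in these fields is in uniform NC¹ [HV], so the merger is simple when $T,\log q\le R^{O(1)}$.

**Leftover hashing [ILL].** Let $X,X'$ be independent copies of a source conditioned on side information $B$. Suppose their $h$-bit hashes under a common random seed collide with overall probability at most $2^{-h}(1+\xi)$. Then the hash of $X$ is $\sqrt\xi/2$-close to uniform given $B$ and the seed.

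### Conditional entropy

Say that $W$ *has entropy $r$ given $B$, except with probability $\eta$*, if the pairs $(b,w)$ with $\Pr[W=w\mid B=b]>2^{-r}$ have total probability at most $\eta$.

**(F1)** In this case, for $r\le|W|$, the output of an $(r,\eta')$-extractor on $W$ is $(\eta+\eta')$-close to uniform given $B$ and the seed. To see this, redistribute the excess mass for each $b$.

**(F2)** If $W$ is an $r$-source and $B$ takes at most $2^h$ values, then $W$ has entropy $r-h-L$ given $B$, except with probability $2^{-L}$. To see this, discard the values of $B$ with probability below $2^{-h-L}$.

### A local encoding and a hash function

**Lemma 3.** *Let $1/N\le\delta\le1$ and $0<\beta\le1/2$. There is an explicit linear encoding of $x\in\{0,1\}^N$ as a function $\bar x:\{0,1\}^\ell\to\{0,1\}$, with $\ell=O(\log(N/\beta))$. Each $\bar x(u)$ is a parity of $O(1/(\delta\beta))$ bits of $x$. If $x,x'$ have Hamming distance at least $\delta N$, then*
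$$\big|\mathbb E_u(-1)^{\bar x(u)+\bar x'(u)}\big|\le\beta.$$

*Proof.* Pad $x$ with zeros to the next power of two. Let $u$ specify $t=\lceil4/(\delta\beta)\rceil$ pairwise independent uniform positions $p_j$ and an independent $\beta/2$-biased vector $e\in\{0,1\}^t$ [NN]. Put $\bar x(u)=\sum_j e_jx_{p_j}$ over $\mathbb F_2$. The positions miss all differences between $x$ and $x'$ with probability at most $2/(t\delta)\le\beta/2$. Otherwise the bias over $e$ is at most $\beta/2$. ∎

We will use this bound on Hamming balls:
$$\text{a ball of radius }\frac{r}{4\log(N+1)}\text{ contains at most }2^{r/4}\text{ strings.}\tag{1}$$

**Lemma 4.** *There is a linear hash from $N$ bits to $h$ bits, with seed length $O(h+L)$, under which strings at distance at least $\delta N$ collide with probability at most $2^{-h}(1+2^{-2L})$. It is simple if $h,1/\delta\le R^{O(1)}$. Moreover:*

*(a) For $\delta=1/N$ and $r\ge h+2\log(1/\varepsilon)+1$, it is an $(r,\varepsilon/2)$-extractor.*

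*(b) For $\delta N=r/(4\log(N+1))$ and $L\le h\le r/4$, it is an $(r,2^{-L})$-extractor.*

*Proof.* Use Lemma 3 with $\beta=1/2$, so the encodings of distant strings differ in at least a quarter of their positions. Read the encoding at $O(h+L)$ points chosen by a sampler with failure probability $2^{-h-2L}$. Multiply the result by a random Toeplitz matrix with $h$ rows, which is a universal hash. This gives the collision bound.

Two independent samples of an $r$-source are at distance less than $\delta N$ with probability at most $2^{-r}$ in (a). By (1), this probability is at most $2^{-3r/4}$ in (b). Leftover hashing applies with $\xi\le\varepsilon^2$ and $\xi\le2\cdot2^{-2L}$, respectively. ∎

## 3. Three moves that lose no entropy

**Definition.** A seeded map $C$ is an *$r$-condenser* if for every set $\mathcal X$ of at most $2^r$ inputs there is a decoder, not necessarily efficient, with the following property. For each $x\in\mathcal X$, it recovers $x$ from $(y,C(x,y))$ with probability at least $1-2^{-L}$ over $y$.

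**Definition.** For integers $m,r\ge0$, an *$(m,r)$-state* is a random pair $(A,W)$ such that $A$ is uniform on $m$ bits and $H_\infty(A,W)\ge m+r$. In particular, $W$ is an $r$-source conditioned on each value of $A$.

A *move with error $\eta$* is a seeded map that takes each state of one specified type to a distribution close to a state of another specified type. The distance, averaged over the seed, must be at most $\eta$. By the triangle inequality, errors add when moves are composed with independent seeds.

**Lemma 5.** *The following are moves on $(m,r)$-states.*

1. ***Extract.*** *Let $E$ be an $(r,\eta)$-extractor with $h\le r$ output bits. Then $(A,W)\mapsto((A,E(W,y)),W)$ gives an $(m+h,r-h)$-state with error $\eta$.*

2. ***Condense.*** *Let $C$ be an $r$-condenser with at least $r$ output bits. Then $(A,W)\mapsto(A,C(W,y))$ gives an $(m,r)$-state with error $2^{-L}$.*

3. ***Refresh.*** *Suppose $|W|=M\ge L$ and $A=(A',Z)$ with $|Z|=4M$. Let $E$ be a $(2M,\eta)$-extractor from $4M$ bits to $M$ bits. Then*
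$$((A',Z),\,W)\ \longmapsto\ ((A',\,W\oplus E(Z,y)),\ Z)$$
*gives an $(m-3M,r+3M)$-state with error $\eta+2^{-L}$.*

*Proof.* We start with an observation. Suppose $|A|=m$, $|W|\ge r$, $H_\infty(A,W)\ge m+r$, and $A$ is $\xi$-close to uniform. Then $(A,W)$ is $\xi$-close to an $(m,r)$-state. Indeed, move mass from the overweight values of $A$ to the underweight ones, keeping each pair at probability at most $2^{-m-r}$. There is room to do so because $2^{|W|}2^{-m-r}\ge2^{-m}$.

(1) The map is injective for each seed, so it preserves min-entropy. The new first component is $\eta$-close to uniform on average over $y$. Apply the observation.

(2) Condition on $A$ and write $W$ as a convex combination of uniform distributions on $2^r$ points. For each of these and each seed, the correctly decoded points have distinct images. Reassigning the other points to distinct unused images gives an $r$-source. The average mass reassigned is at most $2^{-L}$.

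(3) For each seed the map is a bijection, so it preserves min-entropy. Given $A'$, the string $Z$ is uniform and $W$ takes at most $2^M$ values. By (F2), $Z$ has entropy $3M-L\ge2M$ given $(A',W)$, except with probability $2^{-L}$.

By (F1), $E(Z,y)$ is $(\eta+2^{-L})$-close to uniform given $(A',W,y)$. Hence $(A',W\oplus E(Z,y))$ is equally close to uniform given $y$. Finally, $r\le M$ implies $|Z|\ge r+3M$, so the observation applies. ∎

## 4. A sparse extractor

This is a version of the extractors of [T, RRV] with a local encoding, in the spirit of [DT].

**Lemma 6.** *Let $0<\gamma\le1/2$ and $60L/\gamma\le r\le N$. There is an extractor for entropy $r$ with at least $(1-\gamma)r$ output bits, negligible error, and seed length $O(L\log^2N\log(1/\gamma))$. It is simple and sparse if $N/(\gamma r)\le R^{O(1)}$.*

*Proof.* It suffices, for every $r\ge60L$, to extract $r/120$ bits with error $2^{-L}$ and seed length $O(L\log^2N)$. The lemma then follows from $O(\log(1/\gamma))$ Extract moves on the same source.

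Use Lemma 3 with $\beta=1/2$ and $\delta N=r/(4\log(N+1))$. Take a weak design with $\rho=2$ and $m=\lfloor r/(60L)\rfloor$ sets. The seed consists of $t=15L$ independent design seeds $y^1,\dots,y^t$ and a random $L\times t$ Toeplitz matrix $H$. The $i$-th output block is
$$H\cdot\big(\bar x(y^1|_{S_i}),\dots,\bar x(y^t|_{S_i})\big).$$
There are $mL\ge r/120$ output bits, each a parity of $O(L(N/r)\log N)$ input bits.

Fix $i$, and fix each $y^j$ outside $S_i$. Let $B$ list the values of $\bar X$ on $I_i(y^1),\dots,I_i(y^t)$. It has at most $2mt\le r/2$ bits. Together with the remaining seed, it determines all output blocks before the $i$-th.

Let $X,X'$ be independent copies given $B$. By (1), their distance is less than $\delta N$ with probability at most
$$\sum_b\Pr[B=b]\cdot\frac{2^{r/4}2^{-r}}{\Pr[B=b]}\le2^{-r/4}.$$
Their $i$-th blocks therefore collide with probability at most
$$2^{-r/4}+(3/4)^t+2^{-L}\le2^{-L}(1+2\cdot2^{-5L}).$$
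So the $i$-th block is $2^{-2L}$-close to uniform given the seed and the earlier blocks. Summing over the $m\le2^L$ blocks completes the proof. ∎

## 5. Lossless condensers

We first show that approximate list recovery with small success probability is enough.

**Lemma 7.** *Let $F(x,z)$ have $M$ output bits and seed length $d$. Let $w\in[N]$ and $p\ge1/n$. Suppose that for every set $\mathcal X$ of at most $2^r$ inputs there are lists $\Lambda(z,v)$ of size $n^{O(1)}$ such that every $x\in\mathcal X$ satisfies*
$$\Pr_z\big[x\text{ is within distance }w\text{ of a member of }\Lambda(z,F(x,z))\big]\ge p.$$
*Then there is an $r$-condenser with seed length $O(d+L)$ and $O(L(M/p+w))$ output bits. Its output consists of evaluations of $F$ and linear functions of locality $O(N/w)$. It is simple if $F$ is simple and $d,1/p,N/w\le R^{O(1)}$.*

*Proof.* If $N\le20w$, output $x$. Otherwise the output has three parts, with independent seeds. Fix $x\in\mathcal X$.

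*Approximation.* Output $F(x,z)$ for the $O(L/p)$ values of $z$ chosen by a hitter. Except with probability $2^{-2L}$, the union of the resulting lists contains a string $x^*$ within distance $w$ of $x$.

*Correction.* We use a parity version of CountSketch [CCF]. Pad $x$ and identify its coordinates with $\mathbb F_{2^\nu}$, where $N\le2^\nu<2N$. Choose $b$ with $10w\le2^b<20w$. For a random field element $\alpha$, with $0$ replaced by $1$, put coordinate $i$ in the bucket named by the first $b$ bits of $\alpha i$. Buckets have size $O(N/w)$, and two distinct coordinates share a bucket with probability at most $2^{-b}$.

Output the parity of $x$ on every bucket, for $O(L)$ values of $\alpha$ chosen by a sampler with failure probability $2^{-3L}$.

Given $x^*$, linearity yields the bucket parities of $e=x\oplus x^*$. Since $e$ has weight at most $w$, the parity of the bucket containing $i$ equals $e_i$ for at least $9/10$ of the values $\alpha$. A majority vote therefore recovers every $e_i$, except with probability $N2^{-3L}\le2^{-2L}$. The decoder applies this correction to every list member and obtains $n^{O(1)}$ candidates, one of which is $x$.

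*Selection.* Cut $x$ into $w$ pieces of length $N'=\lceil N/w\rceil$, padding if necessary. Hash each piece to $h=O(L)$ bits by Lemma 4 with $\delta=1/N'$, using one common seed. A wrong candidate differs from $x$ in some piece, so it matches these hashes with probability at most $2^{1-h}$. For a suitable $h$, all wrong candidates are eliminated except with probability $2^{-2L}$.

The total failure probability is at most $3\cdot2^{-2L}\le2^{-L}$. ∎

**Lemma 8.** *For $r\in[N]$ there is a linear $r$-condenser with seed length $O(\log^2N+L)$, output length $O(rL)$, and locality $O(N/r)$. It is simple if $N/r\le R^{O(1)}$.*

*Proof.* Use Lemma 3 with $\delta=r/N$ and $\beta=1/2$. Take a weak design with $\rho=2$ and $m$ sets, where $m\in[32r,64r)$ is a power of two. For $z=(i,y)$ let $F(x,z)=\bar x|_{I_i(y)}$, padded to $2m$ bits. We verify the hypothesis of Lemma 7 with $w=r$ and $p=1/2$.

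Let $X$ be uniform on $\mathcal X$ and put $B_i=\bar X(y|_{S_i})$. By the chain rule for Shannon entropy,
$$\sum_{i=1}^m H(B_i\mid B_{<i},y)\le H(X)\le r.$$
The pair $(z,F(X,z))$ determines $B_{<i}$. A bit can be guessed with error at most its conditional entropy. So for uniform $i$, the bit $B_i$ can be guessed from $(z,F(X,z))$ with error at most $1/32$.

The value $F(X,z)$ does not depend on $y|_{S_i}$. Running the guess for every value of $y|_{S_i}$ therefore gives a word $f$ whose expected relative distance from $\bar X$ is at most $1/32$. By Markov's inequality applied twice, at least half of the $x\in\mathcal X$ have relative distance below $1/8$ with probability at least $1/2$ over $z$.

Let the decoder output any $x'$ whose encoding has relative distance below $1/8$ from $f$. In the event just described, $\bar x$ and $\bar x'$ have relative distance below $1/4$. By Lemma 3, $x'$ is then within distance $r$ of $x$.

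This decoder handles half of $\mathcal X$. Repeat the argument on the remaining strings. At most $r+1$ decoders handle all of $\mathcal X$, and their outputs form the required list. ∎

We now remove the term $\log^2N$ from the seed length.

**Lemma 9.** *Let $N\ge R^{30}$ and $r=\lfloor N/R^{23}\rfloor$. There is a simple $r$-condenser with seed length $O(L)$ and at most $N/R$ output bits.*

*Proof.* Let $T\in[R^{11},2R^{11})$ be a power of two. Split $x$ into blocks $x^1,\dots,x^T$ of length $\lceil N/T\rceil$, padding if necessary. Let $C$ be the $r$-condenser of Lemma 8 for this block length. Its seed length is $D=O(R^2)$. Put
$$\tau=R^{-3},\qquad\theta=\tau/(2D).$$

Encode the whole string $x$ by Lemma 3 with $\delta=\tau$ and $\beta=\theta^2$, so that $\ell=O(\log N)$. Take a weak design with $D$ sets and $\rho=\sqrt N$. Its seed $y$ has $O(\log N)$ bits. Define
$$G(x,y)=\big(\bar x(y|_{S_1}),\dots,\bar x(y|_{S_D})\big).$$
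For $z=(y,b)$ with $b\in[T]$, let $F(x,z)$ consist of:

- $s=G(x,y)$;
- $C(x^j,s)$ for every $j\in[T]$;
- the block $x^b$;
- $\bar x|_{I_i(y)}$ for every $i\in[D]$.

The map $F$ is simple, and its output length is
$$M\le D+O(TrL)+\lceil N/T\rceil+D^2\sqrt N=O(N/R^{11}).$$

Fix $\mathcal X$. For each $j$, fix a decoder for $C$ on the projection of $\mathcal X$ to block $j$. For $x\in\mathcal X$, let $\mathcal B_j\subseteq\{0,1\}^D$ be the set of seeds on which this decoder fails on $x^j$. It has density at most $2^{-L}\le\tau$, and it depends on $x$ only through $x^j$. Call $j$ *exceptional* for $x$ if
$$\Pr_y[G(x,y)\in\mathcal B_j]>2\tau.$$

*Case 1: at most $\tau T$ indices are exceptional.* Decode all blocks using $s$. The expected fraction of wrong blocks is at most $3\tau$. With probability at least $1/2$ the fraction is at most $6\tau$, and then the decoded string is within distance $12\tau N$ of $x$.

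*Case 2: more than $\tau T$ indices are exceptional.* With probability at least $\tau$, the index $b$ is exceptional. Fix such a $b$. The decoder sees $x^b$, so it knows $\mathcal B_b$.

Let $f_i(s_1,\dots,s_i)$ be the probability that a uniformly random completion of $s_1,\dots,s_i$ lies in $\mathcal B_b$. Since $f_{i-1}$ is the average of $f_i$ over $s_i$, we can write
$$f_i(s_{\le i})-f_{i-1}(s_{<i})=(-1)^{s_i}\phi_i(s_{<i}),\qquad|\phi_i|\le1/2.$$
We have $f_0\le\tau$ and $\mathbb E_y f_D(G(x,y))>2\tau$. Hence some $i$ satisfies
$$\mathbb E_y\big[(-1)^{\bar x(y|_{S_i})}\phi_i(G(x,y)_{<i})\big]>2\theta.$$

With $y$ fixed outside $S_i$, let $\psi_i(u)$ be the value of $\phi_i(G(x,y)_{<i})$ when $y|_{S_i}$ is replaced by $u$. The decoder knows the entire function $\psi_i$ from $\bar x|_{I_i(y)}$. Since $|\psi_i|\le1/2$, with probability at least $2\theta$ over $y$ we have
$$\mathbb E_u\big[(-1)^{\bar x(u)}\psi_i(u)\big]\ge\theta.\tag{2}$$

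Among all strings that satisfy (2) for this function $\psi_i$, let the decoder choose a maximal family $x_1,\dots,x_J$ with pairwise distances at least $\tau N$. Cauchy–Schwarz and Lemma 3 give
$$J\theta\le\frac12\Big(\mathbb E_u\Big[\Big(\sum_{j}(-1)^{\bar x_j(u)}\Big)^2\Big]\Big)^{1/2}\le\frac12\sqrt{J+J^2\theta^2}.$$
Thus $J\le\theta^{-2}$. By maximality, if $x$ satisfies (2), it is within distance $\tau N$ of a member of the family.

*The list.* The decoder lists the string from Case 1 and the families from Case 2 for all $i\in[D]$. It need not know which case holds. The list has size at most $1+D\theta^{-2}$.

Lemma 7 now applies with $w=\lceil12\tau N\rceil$ and $p=2\tau\theta=\Omega(R^{-8})$. The resulting seed length is $O(L)$. The output length is $O(L(M/p+w))=O(N/R^2)$, which is at most $N/R$ for large $n$. ∎

## 6. An extractor with a short seed

Put $N_*=2^{\lceil\log R\rceil^3}$. Throughout this section,
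$$N_*\le N\le n\qquad\text{and}\qquad N/r\le R^{O(1)}.$$
In particular, $r$ exceeds any fixed power of $R$ for large $n$.

We first extract enough bits to serve as a seed for Lemma 6. The proof uses the sampling and block-source methods of [NZ].

**Lemma 10.** *There is a simple extractor for entropy $r$ with seed length $O(L)$, negligible error, and at least $L\log^4N$ output bits.*

*Proof.* Let $X$ be an $r$-source, padded with zeros to the next power of two. Define the weights
$$\omega_i(x)=-\log\Pr[X_i=x_i\mid X_{<i}=x_{<i}].$$
For every coordinate set $I$ and string $v$,
$$\Pr\Big[X_I=v\text{ and }\sum_{i\in I}\omega_i(X)\ge h\Big]\le2^{-h}.\tag{3}$$
Indeed, each $x$ in this event has probability at most $2^{-h}\prod_{i\notin I}2^{-\omega_i(x)}$. These products sum to at most $1$ over the strings with $x_I=v$.

*Sampling.* Put $\sigma=r/(4NL)$. The weights always sum to at least $r$. Except with probability $N2^{-L}$, all of them are at most $L$. In that event at least $r/(2L)$ weights are at least $r/(2N)$, so at least a $\sigma$ fraction of the padded coordinates have weight at least $\sigma$. By averaging, at every dyadic scale, at least a $\sigma/2$ fraction of the intervals have average weight at least $\sigma^2/2$.

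Choose $t=O(L/\sigma)$ positions using a hitter for density $\sigma/2$ and failure probability $2^{-L}$. This takes $O(L)$ seed bits. Let $Q=R^{O(1)}$ be the least power of two that is at least $32tR^9/\sigma^2$.

Let $X^{(j)}$ be the concatenation of the $t$ dyadic intervals of length $Q^j$ containing the chosen positions. Here $0\le j\le J$, where $J$ is the largest integer with $tQ^J\le N$. Thus $J=\Omega(\log N/\log R)=\Omega(\log^{2/3}N)$.

*The blocks have conditional entropy.* Fix $j\ge1$ and put $h_j=\sigma^2Q^j/2$. Except with probability $(N+1)2^{-L}$, the coordinates occurring in $X^{(j)}$ have total weight at least $h_j$.

For a fixed hitter seed, at most $2^{h_j/2}$ values of $X^{(j)}$ have probability above $2^{-h_j/2}$. By (3), the probability of seeing such a value together with weight at least $h_j$ is at most $2^{-h_j/2}\le2^{-L}$.

Also, except with probability $2^{-L}$, the value of $X^{(j-1)}$ has probability at least $2^{-tQ^{j-1}-L}$. This value determines all earlier blocks. Hence, except with probability $(N+3)2^{-L}$, the block $X^{(j)}$ has entropy
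$$h_j/2-tQ^{j-1}-L\ \ge\ h_j/4\ \ge\ 4R^9$$
given the hitter seed and the earlier blocks.

*Extraction.* Each block has entropy rate at least $\sigma^2/(8t)=R^{-O(1)}$. For $L\le h\le R^9$, Lemma 4(b) gives a simple extractor of $h$ bits from each block. Its seed has $\kappa h$ bits, for an absolute integer constant $\kappa$.

One seed can be shared by a group of consecutive blocks. To see this, replace their outputs by uniform strings from last to first using (F1). At each step the earlier outputs are functions of the earlier blocks and the seed. The joint output is therefore negligibly close to uniform given the seeds and all blocks before the group.

Put $e=\lceil\sqrt{\log N}\rceil$ and take eight consecutive groups of $\kappa e$ blocks with indices in $[J]$. They fit for large $n$. Extract from the last group with $h=L$ and a fresh seed. Use its $\kappa eL$ output bits as the seed for the preceding group, with $h=eL$, and continue backwards. At each step the seed is close to uniform given the true seeds and the blocks still to be used. The final output has $\kappa e^8L\ge L\log^4N$ bits. The eight rounds form a simple map. ∎

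The next proof follows the merger method of [NT, DW, DKSS], which is also used in [CW].

**Lemma 11.** *Let $2\le g\le R$ and $\eta=\varepsilon/\log^2n$. There is a simple $(r,O(\eta))$-extractor with at least $(1-1/g)r$ output bits and seed length $O(L+g\log(R/\eta))$.*

*Proof.* Put $\gamma=1/(13g)$. Every quantity of size $R^{O(1)}$ is $o(\gamma r)$, and the slack below absorbs rounding. Short inputs are padded with zeros to length $N$.

Let $E_0$ be the extractor of Lemma 10 for entropy $\gamma r$. Its output is long enough to seed Lemma 6 with parameter $\gamma$.

*Producing rows.* Cut the source $X$ into $T=R^{O(1)}$ pieces of length at most $\gamma r$, and let $P_i$ consist of the first $i$ pieces. Let $\iota$ be the first index for which the observed value of $P_\iota$ has probability at most $2^{-(1-3\gamma)r}$.

The preceding prefix has probability above this threshold. Therefore $(\iota,P_\iota)$ takes at most $T2^{(1-2\gamma)r}$ values. By (F2) and (F1), $s=E_0(X,y)$ is negligibly close to uniform given $(y,\iota,P_\iota)$.

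If $\Pr[\iota=i]\ge2^{-L}$, then $P_i$ conditioned on $\iota=i$ is a $(1-4\gamma)r$-source. The other indices have negligible total probability. Let $E_1$ be the extractor of Lemma 6 for this entropy, and put $Z_i=E_1(P_i,s)$ for each $i\in[T]$.

Then $Z_\iota$ is negligibly close to uniform given $(y,\iota)$. So, on average over $y$, the tuple $(Z_1,\dots,Z_T)$ is negligibly close to a convex combination of tuples that have a uniform row.

*Merging.* Choose $q\ge(2T/\eta)^{1/\gamma}$ with $\log q=O(g\log(R/\eta))$. Truncate the rows to a length $m$ divisible by $\log q$, with $(1-6\gamma)r\le m\le r$. Merge them with a fresh seed $u$ to obtain $V$. At an average cost of $O(\eta)$ in error, we may assume that $V$ is an $(m-\gamma r)$-source for each fixed $y$.

*Making the output uniform.* Let $V'$ be the first $m-3\gamma r$ bits of $V$. By (F2), the following hold except with negligible probability:

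- $V$ has entropy $\gamma r$ given $(u,V')$;
- $V'$ has entropy $m-5\gamma r\ge(1-11\gamma)r$ given $u$.

By the first statement, for a fresh seed $y'$, the string $s'=E_0(V,y')$ is negligibly close to uniform given $(u,y',V')$. Apply Lemma 6 to $V'$ with seed $s'$. By the second statement, this gives at least $(1-12\gamma)r$ bits that are $O(\eta)$-close to uniform given $(y,u,y')$.

The construction consists of constantly many layers of simple maps. ∎

## 7. Proofs of the theorems

### The common construction

Let the input be a $k$-source $X$ on $N_0\le n$ bits, and set
$$R=\max\{L,\lceil16N_0/k\rceil\}.$$
The two theorems use different components.

- **Theorem 1:** Use Lemma 9 to condense. To extract, use Lemma 11 on inputs of length at least $N_*$, and Lemma 6 with $\gamma=1/2$ on shorter inputs. The value $g$ in the theorem satisfies $2\le g\le R$.
- **Theorem 2:** Use Lemma 8 to condense and Lemma 6 with $\gamma=1/2$ to extract. Here put $g=2$.

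Start with the $(0,k)$-state in which $A$ is empty and $W=X$. Every move uses a fresh seed and preserves $m+r=k$. As soon as $r\le\Delta$, stop and output $k-\Delta$ bits of $A$. The schedule of moves depends only on the parameters.

The output of the first Extract move is called the **reserve**. While $N=|W|\ge R^{30}$, perform the following round.

1. Extract until $r\le N/R^{23}$.
2. Condense $W$ with an $\lfloor N/R^{23}\rfloor$-condenser, and pad its output to $M=\lfloor N/R\rfloor$ bits.
3. Refresh, taking $Z$ to be the next $4M$ unused bits of the reserve.

Once $|W|<R^{30}$, finish by extracting with Lemma 6 until $r<120L$, and then extracting $r-\Delta$ bits with Lemma 4(a).

**The moves are available.** Each extraction in step 1 has $r>N/R^{23}\ge R^7$. Each refresh uses an extractor for entropy rate $1/2$. In the finishing phase the input has fewer than $R^{30}$ bits. So every component is applied at entropy rate $R^{-O(1)}$, and its hypotheses hold. All components are simple for Theorem 1 and sparse for Theorem 2.

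If any round is run, the first move is an extraction, since $k>N_0/R^{23}$. It gives a reserve of at least $k/2$ bits. The source length after $j$ rounds satisfies $N_j\le(4/R)^jN_0$. Hence the number of reserve bits used is at most
$$\sum_{j\ge1}N_j\le 8N_0/R\le k/2.$$

**Depth and locality do not accumulate.** At the start of each round, and in the finishing phase, $W$ is either $X$ or a substring of the reserve. Every final output bit is therefore a bit of an expression
$$E(W,y)\qquad\text{or}\qquad C(W,y)\oplus E(Z,y'),$$
in which each of $W,Z$ is $X$ or a substring of the reserve. The reserve is the output of a single extractor applied to $X$. Thus the entire map is simple for Theorem 1 and sparse for Theorem 2, regardless of the number of rounds.

**Number of moves.** Put $\lambda=\log(k/\Delta)$. If the process stops during step 1 of the first round, it makes at most $1+\lambda/\log g$ moves.

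If it gets past that step, then $\Delta<N_0/R^{23}\le k/R$, so $\lambda\ge\log R$. After round $j$ we have $r\le N_j\le k(4/R)^{j-1}$. The number of rounds is therefore $O(\lambda/\log R)$.

A round makes $O(\log R)$ moves. It makes only $O(\log R/\log g)$ moves if each extraction divides $r$ by at least $g$. The finishing phase makes $O(1+\lambda)$ moves.

**Error.** There are $O(1+\lambda)=O(\log n)$ moves. The final hash has error at most $\varepsilon/2$, and every other move has error $O(\varepsilon/\log^2n)$. By Lemma 5, the output is within $\varepsilon/2+O(\varepsilon/\log n)$ of uniform given all the seeds. This is less than $\varepsilon$ for large $n$.

### Proof of Theorem 1

Take $N_0=n$. Then $R=O(\log^{\max(a,c)}n)$. The construction is simple, so it has polynomial-size circuits of depth $O(a+c)$.

By the choice of $g$,
$$g\log(R/\eta)=O_{a,c}\big(g\log((\log n)/\varepsilon)\big)=O_{a,c}(L).$$
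Each component applied to at least $N_*$ bits therefore uses $O_{a,c}(L)$ seed bits. By the count above, there are $O(1+\lambda/\log g)$ such components.

There are $O(\log N_*)$ components applied to fewer than $N_*$ bits. Together they use
$$O(L\log^3N_*)=O_{a,c}\big(L(\log\log n)^9\big)$$
seed bits. They are reached only if $\Delta<N_*$. In that case $\lambda/\log g=\Omega(\log n/\log\log n)$, so their cost is absorbed. The total seed length is $O_{a,c}(L(1+\lambda/\log g))$. ∎

### Proof of Theorem 2

First condense the source using Lemma 8 with $r=k$, unless this would not shorten it. This move is linear, has locality $O(n/k)$, and adds error $2^{-L}$. It leaves a $k$-source on $N_0=O(kL)$ bits with $N_0\le n$.

Now apply the common construction. Since $R=O(L)$, it is linear with locality $L^{O(1)}$. The composition is therefore linear with locality $(n/k)L^{O(1)}$. There are $O(1+\lambda)$ moves, each with seed length $O(L\log^2n)$, which gives the stated seed length. ∎
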